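\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Does Causality Require the Configuration-Space Born Rule?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horodecki has proposed that quantum correlations originate in a relational space which precedes space-time, and has assumed that this space has the structure of a tensor product of Hilbert spaces. We prove an operational form of this proposal. For any $N$-party wave function of finite dimension we construct a preparation, assisted by two helper laboratories, with the following property. If quantum theory is correct for the helpers together with any \emph{one} of the parties, and the helpers cannot signal, then the outcomes of \emph{all} $N$ parties obey the Born rule exactly, for all local projective measurements. No model of the joint outcomes is assumed, and we give explicit error bounds. Two helpers are necessary: one helper can fix only Bell-local bipartite correlations. Finally, we give a four-party all-versus-nothing refutation of non-signalling finite-speed influences. With ideal helpers, it reaches the optimal detection threshold $1/2$ for the other two parties.
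\end{abstract}

\begin{flushright}
\emph{``\ldots correlations cry out for explanation''}

\emph{John S. Bell, ``Bertlmann's socks and the nature of reality''}
\end{flushright}

\section{Introduction}

The wave function of one particle can be pictured as a field in the laboratory. The wave function of $N$ particles lives in configuration space, and Clauser has stressed how far apart these two pictures are \cite{Clauser}. Starting from this observation, Horodecki \cite{Horodecki} introduced the quantum relational space (QRS) hypothesis: interactions create unobservable relations, which measurements then turn into correlations in Minkowski space. He argued that the hypothesis is compatible with Gisin's suggestion that quantum correlations come from outside space-time \cite{GisinNewton}. He adopted the tensorial Hilbert structure of the relational space as an assumption, and warned that it might be too restrictive.

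Compatibility leaves open whether any of this is necessary. One can imagine that quantum theory is exact when measurements follow one another, while the joint outcomes of simultaneous measurements obey a different law. They might be classical, slightly decohered, or stronger than quantum.

The known results exclude the first of these possibilities. Following Scarani and Gisin \cite{SG02,SG05}, and a post-quantum example of Coretti, H\"anggi and Wolf \cite{Coretti}, Bancal et al.\ \cite{Bancal} proved that hidden influences of any finite speed lead to superluminal signalling. The argument was extended to three parties \cite{Barnea} and to other mechanisms \cite{SBSG} (see \cite{Review} for a review). To our knowledge, the strongest witnesses are those of Li, Hu, Deng and Scarani \cite{Li}, with critical white-noise visibilities $0.8787$ and $0.8579$. These works force a particular correlation to violate a particular Bell inequality. They do not derive the law of the joint outcomes. Indeed, a state may be determined by its marginals within quantum theory and lose this uniqueness once general joint probabilities are admitted \cite{SG05}.

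A second line of work obtains linearity from remote steering and no-signalling \cite{Gisin90,SBG}. Recently Ramanathan et al.\ \cite{Jamming} used it to exclude modifications of a joint quantum state that preserve its local marginals. These arguments assume that the modified statistics is a function of the prepared quantum state. A hidden mechanism need not have this property, since it may know the settings and outcomes used in the preparation.

In this paper we derive the full joint law without that assumption. In Sec.~2, we state the two principles that we use. In Sec.~3, we prove the main theorem, which says that they imply the $N$-party Born rule for a suitable preparation of any wave function. In Sec.~4, we draw the consequences for the QRS hypothesis. In Sec.~5, we show that the number of helpers cannot be reduced. In Sec.~6, we present the all-versus-nothing test and its optimal tolerance of losses.

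\section{Laboratory Data and the No-Signalling Principle}

Consider two helpers $A,D$ and $N\ge2$ parties $B_1,\dots,B_N$. Their freely chosen settings are $x$, $w$ and $y=(y_1,\dots,y_N)$, and their outcomes are $a$, $d$ and $b=(b_1,\dots,b_N)$. Each measurement has finitely many outcomes. A \emph{behaviour} is an arbitrary family of probability distributions $P(a,d,b|x,w,y)$. We write $Q$ for the behaviour predicted by quantum theory for a given state and given measurements, and put $\Delta=P-Q$. The distance between two distributions is the largest difference of the probabilities that they give to an event.

\begin{definition}
For a behaviour $P$ we define three numbers, each as a supremum over all settings:
\begin{itemize}
\item $\nu$ is the distance between the distributions of $(a,d,b_i)$ under $P$ and under $Q$, maximized also over $i$;
\item $\gamma_A$ is the distance between the distributions of $(d,b)$ under $P$ for two values of $x$, with $w,y$ fixed;
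\item $\gamma_D$ is the distance between the distributions of $(a,b)$ under $P$ for two values of $w$, with $x,y$ fixed.
\end{itemize}
\end{definition}

\begin{mdframed}
\textbf{Laboratory principle} ($\nu=0$). Quantum theory gives the correct statistics for the two helpers together with any single party.

\smallskip\noindent
\textbf{No-signalling principle} ($\gamma_A=\gamma_D=0$). The setting of a helper has no effect on the joint statistics of the remaining laboratories.
\end{mdframed}

Let us recall, following \cite{Bancal}, why these principles are natural. Set the speed of light to $1$, and suppose that hidden influences travel with speed $1<v<\infty$ in a preferred frame. Choose $\tau\in(1/v,1)$ and $0<\delta<(1-\tau)/(1+\tau)$. Place the measurements on a line, at the events $(t,r)$ given by
\begin{equation}
A=(0,0),\qquad D=(\tau,1),\qquad B_i=(\tau+\tau\delta,\,r_i),
\label{eq:events}
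\end{equation}
with distinct $r_i\in(1-\delta,\,1-\tau\delta)$. An influence can pass from $A$ to $D$ and then to each $B_i$, but not between two of the $B_i$. Hence the statistics of $(a,d,b_i)$ is the same as if the other parties had postponed their measurements. Any model that reproduces quantum theory when its influences arrive in time therefore has $\nu=0$.

Light from each $B_i$ reaches $r=1$ before the time $\tau+(1+\tau)\delta<1$. Thus $(d,b)$ can be read outside the future light cone of $A$. Similarly, light from each $B_i$ reaches $r=0$ before the time $\tau+1$, so $(a,b)$ can be read outside the future light cone of $D$. A positive $\gamma_A$ or $\gamma_D$ therefore gives usable superluminal communication. In particular, both conditions survive the relaxation of no-signalling to relativistic causality \cite{HR}.

Note that the two principles themselves mention neither a speed nor hidden variables. We shall often use the following consequence of the fact that $Q$ is no-signalling. If an event involves only $(d,b)$, changing $x$ changes its $\Delta$ by at most $\gamma_A$. If it involves only $(a,b)$, changing $w$ changes its $\Delta$ by at most $\gamma_D$.

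\section{From Laboratory Space to Configuration Space}

Let $H=H_1\otimes\dots\otimes H_N$ be the Hilbert space of the parties, with dimension $2\le m<\infty$. Each party has an arbitrary family of projective measurements, possibly all of them. For a set $F$ of outcome strings put
\[
E^y_F=\sum_{b\in F}E^{y_1}_{b_1}\otimes\dots\otimes E^{y_N}_{b_N}.
\]
For each $y$ fix an orthonormal basis $e^y_1,\dots,e^y_m$ of common eigenvectors of the projectors measured at $y$. Let $b(k)$ be the outcome string that belongs to $e_k^y$.

\subsection{The Preparation}

Let $\varphi_1,\dots,\varphi_K\in H$ be arbitrary unit vectors, not necessarily distinct. The reader may keep $K=1$ in mind. The helpers have the spaces
\[
H_A=\mathbb C^K\oplus\overline{\Lambda^2H},\qquad H_D=\mathbb C^K\oplus H,
\]
where $\Lambda^2H\subset H\otimes H$ is the antisymmetric subspace and the bar denotes the conjugate space. We call the basis vectors $|j\rangle$ of $\mathbb C^K$ flags.

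For an orthonormal basis $(e_k)$ of $H$, the vectors $s_{kl}=(e_k\otimes e_l-e_l\otimes e_k)/\sqrt2$ with $k<l$ form an orthonormal basis of $\Lambda^2H$. Put $M=K+m(m-1)$ and define the unit vector
\begin{equation}
\Psi=\frac1{\sqrt M}\Big[\sum_{j=1}^K|j\rangle\otimes|j\rangle\otimes\varphi_j+\sum_{k<l}\overline{s_{kl}}\otimes(e_k\otimes e_l-e_l\otimes e_k)\Big]
\label{eq:Psi}
\end{equation}
in $H_A\otimes H_D\otimes H$. The second sum equals $\sqrt2\sum_{k<l}\overline{s_{kl}}\otimes s_{kl}$, which represents a multiple of the identity on $\Lambda^2H$. Therefore \emph{$\Psi$ does not depend on the basis $(e_k)$}.

Helper $D$ has three kinds of projective measurement. Here and below, the outcome $\perp$ stands for the orthogonal complement of the listed vectors.
\begin{itemize}
\item $w=0$: the flags, and $\perp$.
\item $w=y$: the flags and the vectors $e^y_k$.
\item $w=j$: the two vectors $(|j\rangle\pm\varphi_j)/\sqrt2$, with outcomes $\pm$, and $\perp$.
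\end{itemize}
To see the effect of the last measurement, write Eq.~\eqref{eq:Psi} in a basis $(f_k)$ with $f_1=\varphi_j$. The outcome $\pm$ leaves $A$ and the parties in the unnormalized state
\begin{equation}
\chi_j^\pm=\frac1{\sqrt{2M}}\Big[|j\rangle\otimes f_1\pm\sum_{l=2}^m\overline{s_{1l}}\otimes f_l\Big].
\label{eq:chi}
\end{equation}
This state has $m$ equal Schmidt coefficients. As in ordinary steering \cite{HJW}, for every $y$ there are thus orthonormal vectors $\alpha_k^{y,j,\pm}\in H_A$ such that
\begin{equation}
\chi_j^\pm=\frac1{\sqrt{2M}}\sum_{k=1}^m\alpha_k^{y,j,\pm}\otimes e_k^y .
\label{eq:steer}
\end{equation}
Helper $A$ has two kinds of projective measurement.
\begin{itemize}
\item $x=y$: the flags and the vectors $\overline{s_{kl}}$ built from the basis $(e_k^y)$. We call the outcome $a=kl$ a \emph{pair}.
\item $x=(y,j,\pm)$: the vectors $\alpha_k^{y,j,\pm}$, and $\perp$.
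\end{itemize}
All settings are chosen independently. The symbol $y$ in a helper's setting is only a label, and the proof compares runs in which the labels happen to agree. If the parties have finitely many settings, so do the helpers.

\subsection{The Rigidity Theorem}

\begin{theorem}\label{thm:main}
Let $Q$ be the quantum behaviour of this experiment and let $P$ be any behaviour. Then for all $x,y,j$ and every set $F$ of outcome strings,
\begin{equation}
\Big|P(d=j,\,b\in F\,|\,x,0,y)-\frac{\langle\varphi_j|E_F^y|\varphi_j\rangle}{M}\Big|\le3\gamma_A+2\gamma_D+(4N+5)\nu .
\label{eq:main}
\end{equation}
The same bound holds for $d=\perp$, with $(m-1)\Tr E^y_F$ in place of $\langle\varphi_j|E_F^y|\varphi_j\rangle$. In particular, the two principles imply
\begin{equation}
P(b\,|\,x,0,y,\,d=j)=\langle\varphi_j|E^{y_1}_{b_1}\otimes\dots\otimes E^{y_N}_{b_N}|\varphi_j\rangle .
\label{eq:born}
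\end{equation}
\end{theorem}

The idea is as follows. Single-party marginals determine a joint distribution if it is known to be concentrated on at most two given strings. Eq.~\eqref{eq:chi} completes $\varphi_j$ to the maximally mixed state. Helper $A$ can split this state either into pieces with one possible string each, or into $\varphi_j$ and pieces with at most two possible strings each. The law of $\varphi_j$ follows by subtraction. We first make the initial observation quantitative. Its one-string case goes back to \cite{SG02}.

\begin{lemma}\label{lem}
Fix all settings. Let $R$ be an event that involves only $(a,d)$, and let $T\subseteq R$ be any event.

\textup{(a)} Suppose that each $(a,d)\in R$ is assigned a string $g(a,d)$, with $Q(a,d,b)=0$ for $b\ne g(a,d)$. Then
\[
P(R,\ b\neq g(a,d))\le N\nu,\qquad|\Delta(T)|\le(N+1)\nu .
\]

\textup{(b)} Suppose that each $(a,d)\in R$ is assigned a set $G(a,d)$ of one or two strings, with $Q(a,d,b)=0$ for $b\notin G(a,d)$. Put $\beta=P(R,\ b\notin G(a,d))$. Then
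\[
|\Delta(T)|\le\beta+(N+1)\nu .
\]
\end{lemma}

\begin{proof}
(a) The event $\{R,\ b_i\ne g_i(a,d)\}$ involves only $(a,d,b_i)$ and is $Q$-null, so its $P$-probability is at most $\nu$. The union over $i$ gives the first bound. Outside this union, $T$ coincides with the event $T'=\{(a,d)\in R:(a,d,g(a,d))\in T\}$. Hence $Q(T)=Q(T')$ and $|P(T)-P(T')|\le N\nu$. Since $T'$ involves only the helpers, $|\Delta(T')|\le\nu$.

(b) For each $(a,d)\in R$ choose an index $i=i(a,d)$ at which the two strings of $G(a,d)$ differ, or any index if there is only one string. For $g\in G(a,d)$ we have $Q(a,d,b=g)=Q(a,d,b_i=g_i)$ and $P(a,d,b=g)\le P(a,d,b_i=g_i)$. Therefore
\[
\Delta(a,d,b=g)\le\Delta(a,d,b_i=g_i).
\]
Sum this over the triples $(a,d,g)\in T$ with $g\in G(a,d)$. For each fixed $i$, the events on the right are disjoint and involve only $(a,d,b_i)$, so together they contribute at most $\nu$. The rest of $T$ contributes at most $\beta$. Thus $\Delta(T)\le\beta+N\nu$. The same bound holds for $R\setminus T$, and so $\Delta(T)=\Delta(R)-\Delta(R\setminus T)\ge-\nu-\beta-N\nu$.
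\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The parties' setting $y$, the flag $j$ and the set $F$ are fixed throughout. We write $\Delta_{x,w}$ to show the helpers' settings.

\emph{Step 1: the maximally mixed state.} Fix a sign and take $x=(y,j,\pm)$, $w=j$. By Eq.~\eqref{eq:steer}, quantum theory predicts that $d=\pm$ and $a=k$ imply $b=b(k)$, and that $d=\pm$ never occurs with $a=\perp$. Lemma~\ref{lem}(a) with $R=\{d=\pm\}$ gives $|\Delta(d=\pm,\,b\in F)|\le(N+1)\nu$. This event does not involve $a$, so we may change $x$ to $y$ at the cost $\gamma_A$. Adding the results for the two signs, we obtain
\begin{equation}
|\Delta_{y,j}(d\ne\perp,\ b\in F)|\le2\gamma_A+(2N+2)\nu .
\label{eq:s1}
\end{equation}

\emph{Step 2: the pairs.} Take $x=y$, $w=y$ and $R=\{a\text{ is a pair}\}$. The outcome $a=kl$ leaves $D$ and the parties in the state $s_{kl}$. Hence Lemma~\ref{lem}(a) applies, with $g(kl,d)=b(l)$ if $D$ finds $e_k^y$ and $g(kl,d)=b(k)$ otherwise. It gives
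\begin{equation}
|\Delta_{y,y}(a\text{ is a pair},\ b\in F)|\le(N+1)\nu .
\label{eq:s2a}
\end{equation}
It also shows that the event
\[
\{a=kl\text{ for some }k<l,\text{ and }b\notin\{b(k),b(l)\}\}
\]
has $P$-probability at most $N\nu$. This event does not involve $d$. At $w=j$ it is therefore still $Q$-null, and its $P$-probability is at most $N\nu+\gamma_D$. Lemma~\ref{lem}(b) with $G(kl,d)=\{b(k),b(l)\}$ now yields
\begin{equation}
|\Delta_{y,j}(a\text{ is a pair},\ d\ne\perp,\ b\in F)|\le\gamma_D+(2N+1)\nu .
\label{eq:s2b}
\end{equation}

\emph{Step 3: subtraction.} Stay at $x=y$, $w=j$. By Eq.~\eqref{eq:Psi}, quantum theory predicts that $a=j$ implies $d\neq\perp$, and that any other flag at $A$ implies $d=\perp$. The exceptions form an event involving only the helpers, of $P$-probability at most $\nu$. Outside this event, $\{d\ne\perp\}$ is the disjoint union of $\{a=j\}$ and $\{a\text{ is a pair},\,d\ne\perp\}$. Eqs.~\eqref{eq:s1} and \eqref{eq:s2b} thus give
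\begin{equation}
|\Delta_{y,j}(a=j,\ b\in F)|\le2\gamma_A+\gamma_D+(4N+4)\nu .
\label{eq:s3}
\end{equation}

\emph{Step 4: removing the label $y$ from the helpers.} In Eq.~\eqref{eq:s3} change $w$ to $0$, at the cost $\gamma_D$. Now the events $a=j$ and $d=j$ differ by a $Q$-null event involving only the helpers, so we may replace the first by the second at the cost $\nu$. The resulting event does not involve $a$, so we may change the setting of $A$ to any $x$ at the cost $\gamma_A$. Since $Q(d=j,\,b\in F|x,0,y)=\langle\varphi_j|E_F^y|\varphi_j\rangle/M$, this proves Eq.~\eqref{eq:main}.

The same three changes, applied to Eq.~\eqref{eq:s2a}, give
\[
|\Delta_{x,0}(d=\perp,\,b\in F)|\le\gamma_A+\gamma_D+(N+2)\nu .
\]
The second sum in Eq.~\eqref{eq:Psi} has reduced operator $(m-1)I$ on $H$, which identifies the quantum value for $d=\perp$. Finally, $\nu=0$ implies $P(d=j|x,0,y)=1/M$, and Eq.~\eqref{eq:born} follows.
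\end{proof}

\section{Consequences for the Relational Space Hypothesis}

Theorem~\ref{thm:main} turns the observable part of the QRS hypothesis into the following statement.

\begin{mdframed}
Every wave function of finite dimension admits a preparation for which the two principles leave exactly one law for the joint outcomes of all the parties, even when no influence can pass between their measurements. This law is the Born rule on the tensor product of their Hilbert spaces.
\end{mdframed}

Thus partial decoherence and stronger-than-quantum correlations are excluded along with classical ones. If $\nu=0$, a deviation from Eq.~\eqref{eq:born} by a distance $\epsilon$ gives a signal of strength $\max(\gamma_A,\gamma_D)\ge\epsilon/(5M)$. The preparation need not be a rare event: if all $\varphi_j$ are equal, it succeeds with probability $K/M$, which tends to $1$ as $K$ grows. For states of full rank no selection of runs is needed at all.

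\begin{corollary}\label{cor:full}
Let $\varrho$ be a density matrix of full rank on $H$. There is a state of the form \eqref{eq:Psi} with reduced state $\varrho$, for which the two principles imply $P(b\in F|x,w,y)=\Tr\varrho E^y_F$ for all settings and all $F$.
\end{corollary}

\begin{proof}
Choose $K\ge m$ so large that $\Theta=M\varrho-(m-1)I\ge0$. Then $\Tr\Theta=K$. Let $t_k$ and $u_k$ be the eigenvalues and orthonormal eigenvectors of $\Theta$. The vectors
\[
\varphi_j=\sum_{k=1}^m\sqrt{t_k/K}\;e^{2\pi\mathrm i jk/K}\,u_k,\qquad j=1,\dots,K,
\]
have norm one, and $\sum_j|\varphi_j\rangle\langle\varphi_j|=\Theta$ because $K\ge m$. The reduced state of $\Psi$ is $(\Theta+(m-1)I)/M=\varrho$. Summing the conclusion of Theorem~\ref{thm:main} over $d$ proves the claim for $w=0$, and $\gamma_D=0$ extends it to all $w$.
\end{proof}

Note that Eq.~\eqref{eq:Psi} makes no reference to the factorization of $H$. The same vector serves for every division of the system into parts, that is, for every meronomic frame \cite{Hulse}.

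Note also that the proof works for any finite-dimensional subspace $H$ that is invariant under the measured projectors. This covers Clauser's case. Let $\varphi\in L^2(\mathbb R^{3N})$ describe distinguishable particles, and let each particle be located in one of finitely many cells of a partition of $\mathbb R^3$. Take for $H$ the span of the restrictions of $\varphi$ to products of cells. (If it has dimension one, the outcome is certain.) The preparation now depends on the partitions, and Eq.~\eqref{eq:born} becomes
\[
P(\Omega_1,\dots,\Omega_N)=\int_{\Omega_1\times\dots\times\Omega_N}|\varphi(\mathbf r_1,\dots,\mathbf r_N)|^2\,d^{3N}r .
\]

We can also say how much a mechanism inside space-time would have to do instantaneously. We use two known facts. First, for $N\ge3$ there are local projective measurements on the $N$-qubit GHZ state whose statistics is not a mixture of behaviours that each factorize across some bipartition of the parties \cite{Collins,Seevinck}. Second, there are finite families of projective measurements on $n$ Bell pairs whose exact simulation with shared randomness requires $\Omega(2^n)$ bits of communication in the worst case \cite{BCT}.

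\begin{corollary}
Suppose that a model obeys the two principles for the experiments of Sec.~3. Suppose that in each run the parties share a classical variable $\lambda$, which includes $(a,d)$ and whose distribution does not depend on $y$, and that they may also communicate instantaneously. Then:

\textup{(i)} for no $N\ge3$ can the communication always be confined within the two sides of a bipartition determined by $\lambda$;

\textup{(ii)} two parties holding $n$ qubits each must in some runs exchange $\Omega(2^n)$ bits.
\end{corollary}

\begin{proof}
Take $K=1$, with $\varphi_1$ the GHZ state or $n$ Bell pairs. Fix $x$ and put $w=0$. Conditioning on $d=1$ changes only the distribution of $\lambda$, and in a way independent of $y$. By Eq.~\eqref{eq:born}, the conditioned model simulates $\varphi_1$ exactly, so the quoted facts apply.
\end{proof}

\section{One Helper Versus Two}

A single helper suffices to force the violation of a conditional Bell inequality \cite{Barnea}. Nevertheless, it can never fix the unconditional correlation of two parties if that correlation is nonlocal. In this section and the next we take $N=2$, and call the parties $B$ and $C$, with settings $y,z$ and outcomes $b,c$.

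\begin{theorem}\label{thm:one}
Let $Q(a,b,c|x,y,z)$ be a quantum behaviour in which $B$ and $C$ make projective measurements on finite-dimensional systems. The system of $A$ and its family of measurements are arbitrary. If every no-signalling behaviour with the $AB$ and $AC$ marginals of $Q$ also has the $BC$ marginal of $Q$, then this $BC$ marginal is Bell local.
\end{theorem}

\begin{proof}
Let $\varrho$ be the state of $BC$, and let $E^y_b$ and $\tilde E^z_c$ be their projectors. Fix $y,z$ and outcomes $b\ne b'$, $c\ne c'$. Put
\[
\Pi=E^y_b\otimes\tilde E^z_c,\qquad\Pi'=E^y_{b'}\otimes\tilde E^z_{c'},\qquad\kappa=\|\Pi\varrho\Pi'\|_1 .
\]
We first show that $\kappa=0$. Each setting $x$ gives a decomposition $\varrho=\sum_a\sigma_a$ into positive operators. Let $q_a=\Tr\sigma_a\Pi$ and $q'_a=\Tr\sigma_a\Pi'$. By H\"older's inequality,
\[
\|\Pi\sigma_a\Pi'\|_1\le\|\Pi\sigma_a^{1/2}\|_2\,\|\sigma_a^{1/2}\Pi'\|_2=\sqrt{q_aq_a'} .
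\]
Since $\sum_a\max(q_a,q_a')\le1$, the Cauchy--Schwarz inequality gives $\kappa^2\le\sum_a\min(q_a,q'_a)$. So for each $x$ we can choose numbers $0\le t_{a|x}\le\min(q_a,q_a')$ whose sum over $a$ is $\kappa^2$.

At the chosen $y,z$, subtract $t_{a|x}$ from the probabilities of $(a,b,c)$ and $(a,b',c')$, and add it to those of $(a,b,c')$ and $(a,b',c)$. The $AB$ and $AC$ marginals are unchanged. Four entries of the $BC$ marginal change by $\pm\kappa^2$, independently of $x$. The new behaviour is therefore no-signalling, and the hypothesis forces $\kappa=0$.

As this holds for all the choices made above, we have
\begin{equation}
[X\otimes I,[I\otimes Y,\varrho]]=0
\label{eq:double}
\end{equation}
whenever $X$ is one of the $E^y_b$ and $Y$ is one of the $\tilde E^z_c$. For fixed $Y$, the solutions $X$ form an algebra. The two commutators can be interchanged, so the same is true of the solutions $Y$ for fixed $X$. Hence Eq.~\eqref{eq:double} holds on the $*$-algebras $\mathcal B$ and $\mathcal C$ generated by the projectors. Multiplying it by $X'\otimes Y'$ and taking the trace, we get
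\[
\Tr\varrho\,\big([X,X']\otimes[Y,Y']\big)=0,\qquad X,X'\in\mathcal B,\quad Y,Y'\in\mathcal C .
\]

Both algebras are direct sums of full matrix algebras. The state restricted to $\mathcal B\otimes\mathcal C$ is thus given by one positive matrix for each pair of summands. Commutators span the traceless matrices, so each of these positive matrices is orthogonal to all products of two traceless matrices. It therefore has the form $X_0\otimes I+I\otimes Y_0$ with Hermitian $X_0,Y_0$. Such a matrix is diagonal in a product basis. The restricted state is consequently a mixture of product states, and its correlations are Bell local.
\end{proof}

For example, a singlet with a small admixture of white noise has full rank and violates the CHSH inequality. Two helpers fix its correlations by Corollary~\ref{cor:full}, whereas no choice of a single helper does.

\section{An All-Versus-Nothing Test of Finite-Speed Influences}

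In the arrangement \eqref{eq:events}, a finite-speed model is \emph{conditionally local} \cite{Bancal}:
\begin{equation}
P(a,d,b,c|x,w,y,z)=\sum_\lambda q(a,d,\lambda|x,w)\,P(b|y,\lambda)\,P(c|z,\lambda).
\label{eq:CL}
\end{equation}
A hidden-influence witness is an inequality for such behaviours that involves only the $ADB$ and $ADC$ marginals. The four-party witness of \cite{Li} has the bound $6$, the quantum value $4+2\sqrt2$ and the algebraic maximum $8$. By itself it allows a non-signalling finite-speed mechanism to act in a fraction $2-\sqrt2\approx0.59$ of the runs. We now reduce this fraction to zero. As in \cite{Li}, stabilizer relations tie the outcomes of a party to those of the helpers.

\subsection{The State and the Measurements}

We use the Mermin--Peres square \cite{Mermin,Peres}
\[
\begin{array}{ccc}
\sigma_x\otimes I&I\otimes\sigma_x&\sigma_x\otimes\sigma_x\\
I\otimes\sigma_z&\sigma_z\otimes I&\sigma_z\otimes\sigma_z\\
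\sigma_x\otimes\sigma_z&\sigma_z\otimes\sigma_x&\sigma_y\otimes\sigma_y
\end{array}
\]
in its two-party form \cite{Cabello,Aravind}. A cell $p$ is drawn uniformly. Party $B$ receives its row and returns three signs with product $+1$. Party $C$ receives its column and returns three signs with product $+1$ for the first two columns and $-1$ for the third. They win if their signs at $p$ agree. Let $\omega_n$ be the largest probability with which a local strategy wins $n$ independent games played in parallel. It is known that $\omega_1=8/9$, and Raz's parallel repetition theorem \cite{Raz} gives $\omega_n\le e^{-\mu n}$ for some constant $\mu>0$.

Index the sixteen Hermitian two-qubit Pauli products $W_s$ by $s\in\mathbb Z_2^4$, so that
\[
W_pW_s=\theta(p,s)\,W_{p+s}=\varepsilon(p,s)\,W_sW_p .
\]
Here $|\theta|=1$, the sign $\varepsilon$ is multiplicative in each argument, and $\varepsilon(p,p)=1$. We identify each cell of the square with its index. Let $\Phi=\frac12\sum_{k=1}^4|k\rangle|k\rangle$ and $\Phi_s=(W_s\otimes I)\Phi$, and define
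\begin{equation}
\Gamma=\frac14\sum_{s\in\mathbb Z_2^4}|s\rangle_A\otimes|s\rangle_D\otimes\Phi_s .
\end{equation}
For each cell $p$ define the operators
\[
U_p|s\rangle=\overline{\theta(p,s)}\,|s+p\rangle,\qquad X_p|s\rangle=|s+p\rangle,\qquad Z_p|s\rangle=\varepsilon(p,s)|s\rangle .
\]
They are unitary and square to the identity; for $U_p$ this follows from $W_p^2=I$. Moreover, $X_p$ commutes with $Z_p$.

We have $(W_p\otimes I)\Phi_s=\theta(p,s)\Phi_{s+p}$. The nine matrices of the square are symmetric, so also $(W_p\otimes W_p)\Phi_s=(W_pW_sW_p\otimes I)\Phi=\varepsilon(p,s)\Phi_s$. These two identities show that $U_p^AX_p^DW_p^B$ and $Z_p^DW_p^BW_p^C$ leave $\Gamma$ invariant, where superscripts indicate the laboratory. Taking their product, and noting that the helpers hold the same $s$, we find
\begin{equation}
U_p^AX_p^DW_p^B\,\Gamma=\Gamma,\qquad U_p^AX_p^DZ_p^DW_p^C\,\Gamma=\Gamma,\qquad Z_p^AZ_p^D\,\Gamma=\Gamma .
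\label{eq:stab}
\end{equation}
None of these three relations involves both $B$ and $C$.

The experiment uses $n$ copies of $\Gamma$. From now on $p$ and $s$ are $n$-tuples, measurements act copy by copy, and vectors of signs are multiplied entrywise. At $x=0$, helper $A$ reads $s$. At $x=p$, it measures $U_p$ and obtains $u\in\{\pm1\}^n$. At $w=p$, helper $D$ measures $X_p$ and $Z_p$ and obtains $\xi$ and $\zeta$. Party $B$ measures rows of the square and $C$ measures columns. We write $b_p$ and $c_p$ for their signs at $p$. Any of the four detectors may fail to click, and this counts as a separate outcome.

\subsection{The Inequality and Its Thresholds}

For each $p$, let $y,z$ be its rows and columns, and consider the following events.
\begin{itemize}
\item At $x=w=p$: the event $T$ that both helpers click; the event $T_B$ that $A,D,B$ click and $b_p=u\xi$; and the event $T_C$ that $A,D,C$ click and $c_p=u\xi\zeta$.
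\item At $x=0$, $w=p$: the event $T_0$ that $D$ clicks, and either $A$ does not click or $\zeta\ne\varepsilon(p,s)$.
\end{itemize}
The quantity
\begin{equation}
J=9^{-n}\sum_p\big[P(T_B)+P(T_C)-P(T)-P(T_0)\big]
\end{equation}
depends only on the $ADB$ and $ADC$ marginals. Since $T_C\subseteq T$, every behaviour has $J\le1$.

\begin{theorem}\label{thm:avn}
\textup{(i)} Every conditionally local behaviour satisfies
\begin{equation}
J\le\omega_n+\gamma_A+\gamma_D .
\label{eq:ineq}
\end{equation}

\textup{(ii)} If the detectors click independently with probabilities $\eta_A,\eta_D,\eta_B,\eta_C$, the state $\Gamma^{\otimes n}$ gives
\begin{equation}
J=\eta_D\,[\eta_A(\eta_B+\eta_C)-1].
\end{equation}
In particular, ideal detectors give the algebraic maximum $J=1$.

\textup{(iii)} Suppose that $\eta_B+\eta_C\le1$. Then, for any state and any measurements, the lossy $ADB$ and $ADC$ marginals are reproduced by a conditionally local no-signalling behaviour.
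\end{theorem}

\begin{proof}
(i) Fix $p$ and start at $x=w=p$. Since $T_B,T_C\subseteq T$,
\[
P(T_B\cap T_C)\ge P(T_B)+P(T_C)-P(T).
\]
The intersection implies the event that $B,C,D$ click and $b_pc_p=\zeta$. The latter does not involve $A$, so changing $x$ to $0$ lowers its probability by at most $\gamma_A$. Outside $T_0$, it then implies the event
\[
S_p=\{A,B,C\text{ click and }b_pc_p=\varepsilon(p,s)\}.
\]
This event does not involve $D$. We may therefore change $w$ to a fixed value $w_0$, the same for all $p$, at the cost $\gamma_D$. Averaging over $p$ gives
\[
9^{-n}\sum_pP(S_p|0,w_0,y,z)\ge J-\gamma_A-\gamma_D .
\]

By Eq.~\eqref{eq:CL}, at the fixed settings $(0,w_0)$ the pair $(s,\lambda)$ is shared randomness independent of $p$. Let $C$ multiply its sign at each cell $p'$ of its column by $\varepsilon(p',s)$, copy by copy. The three indices in a column add up to zero, so the product of the signs is preserved. Let the parties give arbitrary valid answers when the data they need are missing. We obtain a local strategy that wins all $n$ games whenever $S_p$ occurs. Hence the left-hand side is at most $\omega_n$.

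(ii) By Eq.~\eqref{eq:stab}, the required equalities hold whenever the detectors concerned click. Thus $P(T_B)=\eta_A\eta_D\eta_B$, $P(T_C)=\eta_A\eta_D\eta_C$, $P(T)=\eta_A\eta_D$ and $P(T_0)=\eta_D(1-\eta_A)$.

(iii) Mix three behaviours. With probability $\eta_B$, the helpers and a lossless $B$ follow quantum theory, while $C$ does not click. With probability $\eta_C$, the roles of $B$ and $C$ are exchanged. Otherwise the helpers follow quantum theory and neither party clicks. Each of the three behaviours is no-signalling. Each is conditionally local, because one party has a constant output. The mixture has the required marginals.
\end{proof}

Three consequences follow.

\emph{No fraction of the runs has a non-signalling finite-speed explanation.} Suppose that the ideal marginals come from a mixture in which a conditionally local no-signalling behaviour has weight $f$. Then $1\le f\omega_n+1-f$, so $f=0$. This holds already for $n=1$. A finite-speed model that does reproduce the ideal marginals must signal strongly, since $\gamma_A+\gamma_D\ge1-e^{-\mu n}$.

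\emph{The tolerance of losses at $B$ and $C$ is optimal.} For $\eta_A=1$ and any $\eta_D>0$, the bound $J\le\omega_n$ is violated for large $n$ as soon as $\eta_B+\eta_C>1$. By part (iii), no witness can do better. For $\eta_B=\eta_C$ the threshold is exactly $1/2$. If all four efficiencies are equal, any value above $1/\sqrt2$ suffices.

\emph{The critical visibility can be made arbitrarily small.} Li et al.\ asked how it depends on the size of the experiment \cite{Li}. Mix $\Gamma^{\otimes n}$, with weight $V$, with the maximally mixed state, and use ideal detectors. In the maximally mixed state each of the three tested equalities holds with probability $2^{-n}$. Hence $J=V+(1-V)(3\cdot2^{-n}-2)$, and $J>\omega_n$ exactly when
\[
V>\frac{2+\omega_n-3\cdot2^{-n}}{3-3\cdot2^{-n}} .
\]
The right-hand side tends to $2/3$, compared with $0.8579$ in \cite{Li}. Now enlarge the dimension of $D$ by a factor $L$, and record no click on the added subspace. Every term of $J$ requires a click at $D$, so white noise on the enlarged space gives $J\ge V-2/L$. Any $V>0$ then suffices for large $n$ and $L$. This also shows that, when dimensions are unrestricted, the loss threshold is the more informative measure.

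These gains in tolerance require large systems. For $n=1$ the test uses twelve qubits and needs $V>25/27$, so the witnesses of \cite{Li} remain the simpler experimental target.

\section{Conclusion}

In \cite{Horodecki} the tensorial structure of the relational space was an assumption, and its priority over space-time was a hypothesis. We have shown that their observable content follows, for a suitable preparation of any finite-dimensional wave function, from three-party quantum statistics and the absence of superluminal signals. Earlier hidden-influence arguments force the violation of one Bell inequality. Here the entire $N$-party distribution is forced, for all local projective measurements, and two helpers are the least number that allows this.

The scope of the result should be kept in mind. Quantum theory is assumed for the three-party statistics, so we have not derived Hilbert space from causality alone. The conclusion concerns the preparation \eqref{eq:Psi}. Extending it to other preparations of the same state needs the further assumption that they are equivalent. Finally, no statistical argument can choose between a relational space and an unlimited instantaneous action, as in Bohmian mechanics, when both give the same probabilities.

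We leave open whether an all-versus-nothing test exists with a single helper, and what the exact loss threshold is when all four detectors have the same efficiency.

\end{document}
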